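\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cp}{\operatorname{cap}}

\title{Bergman completeness and the Skwarczy\'nski distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in every dimension, a bounded domain which is complete for the Bergman distance but not for the Skwarczy\'nski distance. Equivalently, the weak form $\limsup_{z\to\partial\Omega}|f(z)|^2/K(z,z)<\|f\|^2$ of Kobayashi's criterion is not necessary for Bergman completeness, which answers a question of B\l ocki. In the plane we find how much completeness is needed to restore the converse: a lower bound of order $(\log 1/\delta)^\alpha$ for the Bergman distance, where $\delta$ is the distance to the boundary, forces Kobayashi's criterion (or its weak form) if and only if $\alpha\geq 1/2$. We also characterize the Skwarczy\'nski complete bounded plane domains by logarithmic capacity, and deduce that the two forms of the criterion are different.
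\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the converse of the standard criteria for the completeness of the Bergman metric. A bounded domain $\Omega\subset\C^n$ is called \textit{Bergman complete} if it is a complete metric space for its Bergman distance $d_B$.

Let $A^2(\Omega)$ be the space of square integrable holomorphic functions in $\Omega$ and let $K(z,w)$ be its reproducing kernel. We write
\[
 K_w=K(\cdot,w),\qquad K(w)=K(w,w),\qquad k_w=K_w/\sqrt{K(w)}.
\]
Kobayashi \cite{Ko} proved that $\Omega$ is Bergman complete as soon as
\begin{equation}\tag{K}\label{K}
 \lim_{z\to\partial\Omega}\frac{|f(z)|^2}{K(z)}=0\qquad\text{for all } f\in A^2(\Omega).
\end{equation}
Many completeness theorems rest on this criterion, among them the one for hyperconvex domains \cite{BP,Her}.

Behind the criterion is the map $w\mapsto[K_w]$ from $\Omega$ to the projective space of $A^2(\Omega)$, which pulls the Fubini--Study metric back to the Bergman metric. Measuring chords instead of arcs in the image, one obtains the \textit{Skwarczy\'nski distance} \cite{Sk}, which we use in the equivalent form
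\[
 d_K(z,w)=\sqrt{1-|\langle k_z,k_w\rangle|^2}.
\]
Its inner distance is $d_B$ (see \cite{MPS,JP}). Thus $d_K\leq d_B$, and Skwarczy\'nski completeness implies Bergman completeness. In terms of functions, $\Omega$ is Skwarczy\'nski complete exactly when
\begin{equation}\tag{S}\label{S}
 \limsup_{z\to\partial\Omega}\frac{|f(z)|^2}{K(z)}<\|f\|^2\qquad\text{for all } f\in A^2(\Omega)\setminus\{0\}
\end{equation}
(see Remark~\ref{rem:S}). Therefore
\[
 \eqref{K}\ \Longrightarrow\ \eqref{S}\ \Longrightarrow\ \text{$\Omega$ is Bergman complete}.
\]

Kobayashi asked whether \eqref{K} is necessary for completeness. Zwonek \cite{Zw1} showed that it is not, by means of a Bergman complete plane domain whose kernel does not tend to infinity at the boundary. B\l ocki then pointed out that \eqref{S} is already sufficient, and asked whether this weaker condition is necessary \cite{Bl1,Bl2}. To our knowledge the question has remained open.

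We answer it in the negative, and we determine to what extent the converse fails in the plane. Completeness is usually quantified by a lower bound for $d_B$ in terms of the distance $\delta$ to the boundary; see \cite{DO,Bl1} for smooth pseudoconvex domains and \cite{Ch2,XZ} for plane domains. In those works the bound is deduced from the geometry of the boundary. Our main result, Theorem~\ref{main}, goes the other way. Growth of order $(\log 1/\delta)^{1/2}$ implies \eqref{K} with no assumption on the boundary, whereas no smaller power implies even \eqref{S}.

For bounded plane domains, \eqref{K} holds if and only if $K(z)\to\infty$ at the boundary (Chen \cite{Ch1}), and Zwonek \cite{Zw2} described the latter property by a Wiener type integral. Theorem~\ref{thm:wiener} gives the corresponding description of \eqref{S}. It shows that the first implication above cannot be reversed either.

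The results are stated in Section~\ref{sec:results}. Section~\ref{sec:main} contains the proof of Theorem~\ref{main}; its central point is Proposition~\ref{prop:cap}, which turns growth of the Bergman distance into a lower bound for the capacity of the complement. Theorem~\ref{thm:wiener} is proved in Section~\ref{sec:wiener}.

We write $A\lesssim B$ when $A\leq CB$ for a constant $C$ which may depend on the domain, but not on the points, radii, indices or functions under consideration. Area measure is denoted by $m$.

\section{The Skwarczy\'nski distance on plane domains. Results}\label{sec:results}

Unless otherwise stated, $\Omega$ is a bounded domain in $\C$. The properties we study are invariant under dilations, so we assume that $\operatorname{diam}\Omega\leq 1/8$. Put $E=\C\setminus\Omega$ and $\delta(z)=\operatorname{dist}(z,E)$. The Bergman metric is $\beta(z)|dz|$, where $\beta^2=\partial\bar\partial\log K$.

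Fix $z_0\in\Omega$. For $\alpha>0$ consider the condition
\begin{equation}\tag{$G_\alpha$}\label{G}
 \liminf_{z\to\partial\Omega}\frac{d_B(z_0,z)}{\bigl(\log 1/\delta(z)\bigr)^{\alpha}}>0 .
\end{equation}
It does not depend on $z_0$. It makes closed Bergman balls compact, so it implies that $\Omega$ is Bergman complete.

\begin{theorem}\label{main}
{\rm(a)} A bounded plane domain which satisfies \eqref{G} for some $\alpha\geq1/2$ satisfies Kobayashi's criterion \eqref{K}.

{\rm(b)} There is a bounded plane domain which satisfies \eqref{G} for every $\alpha<1/2$ and is not Skwarczy\'nski complete.
\end{theorem}

\begin{remark}\label{rem:S}
We recall why \eqref{S} means $d_K$-completeness, in any dimension. Since the projective space is complete, $(w_j)$ is a $d_K$-Cauchy sequence if and only if $|\langle f,k_{w_j}\rangle|\to1$ for some unit vector $f$. Moreover $d_K$ defines the Euclidean topology, because the coordinates of $w$ are $\langle z_i,k_w\rangle/\langle 1,k_w\rangle$. Hence a Cauchy sequence fails to converge precisely when it tends to $\partial\Omega$.
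\end{remark}

Part (b) solves B\l ocki's problem in all dimensions.

\begin{corollary}\label{cor:dim}
For every $n\geq1$ there is a bounded Bergman complete domain in $\C^n$ for which \eqref{S} fails. For $n\geq2$ it can be chosen so that $K(z)\to\infty$ at every boundary point.
\end{corollary}

Let $\cp$ denote logarithmic capacity. For a Borel set $F$ of diameter at most $1$, and for $w\in\C$ and $0<s\leq1/4$, define
\[
 \cC(F)=\frac1{\log(1/\cp F)},\qquad \cC(w,r)=\cC\bigl(E\cap\overline D(w,r)\bigr),\qquad
 \gamma_s(w)=\int_0^s\cC(w,r)\,\frac{dr}{r^3},
\]
and put $\gamma=\gamma_{1/4}$. This is the function of \cite{Zw2}; it is lower semicontinuous. By the theorems of Chen and Zwonek quoted above, \eqref{K} holds if and only if $\gamma(w)\to\infty$ as $w\to\partial\Omega$. Condition \eqref{S} turns out to be governed by the jumps of $\gamma$.

\begin{theorem}\label{thm:wiener}
A sequence $(w_j)$ in $\Omega$ converging to $\zeta\in\partial\Omega$ is a $d_K$-Cauchy sequence if and only if $\gamma(w_j)\to\gamma(\zeta)<\infty$. Consequently, $\Omega$ is Skwarczy\'nski complete if and only if
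\[
 \liminf_{\Omega\ni w\to\zeta}\gamma(w)>\gamma(\zeta)\qquad\text{for every $\zeta\in\partial\Omega$ with $\gamma(\zeta)<\infty$.}
\]
\end{theorem}

A jump which is positive but finite separates the two criteria.

\begin{corollary}\label{cor:strict}
There is a bounded plane domain which satisfies \eqref{S} but not \eqref{K}.
\end{corollary}

\section{Growth of the Bergman distance: proof of Theorem~\ref{main} and Corollary~\ref{cor:dim}}\label{sec:main}

\subsection{Preliminaries}
For a positive measure $\mu$ with compact support let $U^\mu(z)=\int\log\frac1{|z-a|}\,d\mu(a)$ and $I(\mu)=\int U^\mu\,d\mu$. We need the following facts from \cite[Chapters 3 and 5]{Ra}.
\begin{itemize}
\item[(P1)] If $F$ is compact and not polar, its equilibrium measure $\mu_F$ minimizes $I$ among probability measures on $F$, and $I(\mu_F)=\log(1/\cp F)$. One has $U^{\mu_F}\leq I(\mu_F)$ everywhere, with equality on $F$ outside a polar set. Measures of finite energy do not charge polar sets.
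\item[(P2)] $\cC$ is countably subadditive on the Borel subsets of a set of diameter at most $1$, and continuous along decreasing sequences of compact sets.
\item[(P3)] An $L$-Lipschitz map multiplies the capacity of a compact set by at most $L$. A compact subset of the unit circle of length $\ell$ has capacity at least $\sin(\ell/4)$.
\end{itemize}

Since $\cC(w,r)$ increases with $r$, for $s\leq1/8$ and $r_j=2^{-j}s$ we have
\begin{equation}\label{eq:dyadic}
 \sum_{j\geq0}r_j^{-2}\,\cC(w,r_j)\leq3\,\gamma_{2s}(w).
\end{equation}
If $|w-w'|=t$ is small, then $\cC(w,r-t)\leq\cC(w',r)\leq\cC(w,r+t)$. A monotone function is continuous almost everywhere, so dominated convergence shows that
\begin{equation}\label{eq:cont}
 \gamma^s(w):=\int_s^{1/4}\cC(w,r)\,\frac{dr}{r^3}\quad\text{is a continuous function of $w\in\C$.}
\end{equation}
Also $\int_\Omega|z-a|^{-1}|z-a'|^{-1}dm(z)\lesssim\log(1/|a-a'|)$ for $|a-a'|\leq1/2$. Hence, if $\sigma\geq0$ is supported in a closed disk of radius $1/4$,
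\begin{equation}\label{eq:cauchy}
 \int_\Omega\Bigl(\int\frac{d\sigma(a)}{|a-z|}\Bigr)^2dm(z)\lesssim I(\sigma).
\end{equation}

Let $e_w$ and $e_w'$ be the functionals $f\mapsto f(w)$ and $f\mapsto f'(w)$ on $A^2(\Omega)$. The Bergman metric is given by the classical formula (see \cite{JP})
\begin{equation}\label{eq:beta}
 \beta(w)=\frac{\operatorname{dist}(e_w',\C e_w)}{\|e_w\|}
 =\frac{\sup\{|f'(w)|: f(w)=0,\ \|f\|\leq1\}}{\sqrt{K(w)}} .
\end{equation}
As $K(w)^{-1/2}=|\langle1,k_w\rangle|$ and $\min_{|\theta|=1}\|k_z-\theta k_w\|\leq\sqrt2\,d_K(z,w)$, we also have
\begin{equation}\label{eq:osc}
 \bigl|K(z)^{-1/2}-K(w)^{-1/2}\bigr|\leq\sqrt{2m(\Omega)}\,d_K(z,w)\leq d_B(z,w).
\end{equation}

The first lemma is standard.

\begin{lemma}\label{lem:beta}
For every holomorphic $\varphi:\Omega\to\D$,
\[
 \frac{|\varphi'(w)|}{1-|\varphi(w)|^2}\leq\beta(w)\leq\frac3{\delta(w)},\qquad w\in\Omega.
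\]
\end{lemma}

\begin{proof}
For the first inequality we may assume $\varphi(w)=0$, and then we take $f=\varphi k_w$ in \eqref{eq:beta}. For the second, let $f(w)=0$, $g=f/(z-w)$ and $\delta=\delta(w)$. The norm of $g$ outside $D(w,\delta/2)$ is at most $2\|f\|/\delta$. The circular means of $|g|^2$ increase, so its integral over $D(w,\delta/2)$ is at most a third of its integral over $\{\delta/2<|z-w|<\delta\}$. Thus $\|g\|\leq3\|f\|/\delta$, and $|f'(w)|=|g(w)|\leq\sqrt{K(w)}\,\|g\|$.
\end{proof}

The next two lemmas are localized forms of the capacity estimates for point evaluations due to Hedberg \cite{He} and Zwonek \cite{Zw2}. We prove them in the form required here. Fix a smooth function $0\leq\chi\leq1$ supported in $\D$ and equal to $1$ on $D(0,1/2)$. For $w\in\C$ put $\chi_{w,s}(z)=\chi((z-w)/s)$ and
\[
 e_{w,s}(f)=-\frac1\pi\int_\Omega f(z)\,\frac{\bar\partial\chi_{w,s}(z)}{z-w}\,dm(z).
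\]
This functional has norm $\lesssim1/s$, and for fixed $s$ it is a norm continuous function of $w\in\C$.

\begin{lemma}\label{lem:upper}
For every $M>0$ there is $s_0>0$ such that, if $w\in\Omega$, $s\leq s_0$ and $\gamma_{2s}(w)\leq M$, then
\[
 \|e_w-e_{w,s}\|^2\lesssim\gamma_{2s}(w),\qquad\text{and hence}\qquad K(w)\lesssim s^{-2}+M.
\]
In particular, a sequence $(w_j)$ in $\Omega$ which converges in $\C$ and satisfies
\begin{equation}\label{eq:uniform}
 \lim_{s\to0}\ \limsup_{j\to\infty}\gamma_s(w_j)=0
\end{equation}
is a $d_K$-Cauchy sequence.
\end{lemma}

\begin{proof}
Let $r_j=2^{-j}s$ and $F_j=E\cap\{r_j/2\leq|z-w|\leq r_j\}$ for $j\geq0$. Only finitely many $F_j$ are nonempty, and we ignore the others. By \eqref{eq:dyadic},
\[
 \cp F_j\leq\exp\bigl(-1/(3Mr_j^2)\bigr)<(r_j/8)^2
\]
if $s_0$ is small. Choose a smoothly bounded compact neighborhood $F_j'$ of $F_j$, within distance $r_j/8$ of $F_j$, whose capacity is still less than $(r_j/8)^2$. By (P2) we can make $\cC(F_j')$ as close to $\cC(F_j)$ as we wish. The Lipschitz function
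\[
 v_j=\bigl(2\,\cC(F_j')\,U^{\mu_{F_j'}}-1\bigr)_+
\]
takes values in $[0,1]$, equals $1$ on $F_j'$, and vanishes at distance $\geq r_j/8$ from $F_j'$. It is therefore supported in $\{r_j/4\leq|z-w|\leq5r_j/4\}$. The flux of the potential through almost every level curve is $2\pi$, so $\int|\nabla v_j|^2dm=4\pi\,\cC(F_j')$.

Let $v=\max_jv_j$ (with $v=0$ if all $F_j$ are empty) and $u=\chi_{w,s}(1-v)$. Then $u$ has compact support in $\Omega$ and equals $1$ near $w$. The Cauchy--Pompeiu formula for $uf$ gives
\[
 f(w)-e_{w,s}(f)=\frac1\pi\int_\Omega f\,\frac{v\,\bar\partial\chi_{w,s}+\chi_{w,s}\,\bar\partial v}{z-w}\,dm .
\]
By the Cauchy--Schwarz inequality and the Poincar\'e inequality in $D(w,2s)$,
\[
 \|e_w-e_{w,s}\|^2\lesssim\frac1{s^4}\int v^2\,dm+\int\frac{|\nabla v|^2}{|z-w|^2}\,dm
 \lesssim\sum_jr_j^{-2}\,\cC(F_j').
\]
We let $F_j'$ shrink to $F_j$ and apply \eqref{eq:dyadic}.

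Under \eqref{eq:uniform}, this estimate and the continuity of $e_{w,s}$ show that $K_{w_j}$ converges in norm. The limit is not zero, since $\langle1,K_{w_j}\rangle=1$. Hence $k_{w_j}$ converges too.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $w\in\Omega$, $s\leq1/4$ and $0<\lambda\leq\min(\gamma_s(w),1/s)$. There is $f\in A^2(\Omega)$ with
\[
 f(w)\geq\frac\lambda4,\qquad\|f\|^2\lesssim\lambda,\qquad|f(z)|\leq\frac{\lambda s}{|z-w|-s}\quad\text{for }|z-w|>s.
\]
In particular, $K(w)\gtrsim\min(\gamma_s(w),1/s)$.
\end{lemma}

\begin{proof}
Let $r_j$ and $F_j$ be as in the previous proof. By (P2),
\[
 \gamma_s(w)\leq\sum_j\frac3{2r_j^2}\sum_{i\geq j}\cC(F_i)\leq2\sum_ir_i^{-2}\,\cC(F_i).
\]
So there are numbers $0\leq t_j\leq r_j^{-2}\cC(F_j)$ with $\sum t_j=\lambda/4$, such that all $j$ with $t_j>0$ have the same parity. Summing over these $j$, put
\[
 \sigma=\sum_jt_jr_j\,\mu_{F_j},\qquad f(z)=\int\frac{a-w}{|a-w|}\,\frac{d\sigma(a)}{a-z}.
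\]
Then $f$ is holomorphic in $\Omega$ and $f(w)\geq\sum t_j$. The pointwise bound holds because $\sigma$ has mass at most $\lambda s$. If $i<j$ have the same parity, then $\operatorname{dist}(F_i,F_j)\geq r_i/4$. Hence, by \eqref{eq:cauchy},
\[
 \|f\|^2\lesssim\sum_j\frac{t_j^2r_j^2}{\cC(F_j)}+\sum_{i<j}t_it_j\,r_i^2\log\frac4{r_i}\lesssim\lambda+\lambda^2s\lesssim\lambda .\qedhere
\]
\end{proof}

The last lemma of this subsection is due to Chen \cite{Ch1}; we include a short proof.

\begin{lemma}\label{lem:chen}
If $w_j\to\zeta\in\partial\Omega$ and $K(w_j)\to\infty$, then $k_{w_j}\to0$ weakly.
\end{lemma}

\begin{proof}
Let $\zeta=0$. It is enough to approximate any $f\in A^2(\Omega)$ by functions which are bounded near $0$. For small $s$ let $\ell=\log(1/s)$. Let $u$ be equal to $1$ for $|z|\leq s^2$, equal to $0$ for $|z|\geq s$, and affine in $\log|z|$ on the annulus $A$ in between. The function
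\[
 g(z)=u(z)f(z)+\frac1\pi\int_\Omega\frac{f(a)\,\bar\partial u(a)}{a-z}\,dm(a)
\]
is holomorphic in $\Omega$, and $f-g$ is bounded near $0$. We have $|\bar\partial u(a)|\leq1/(\ell|a|)$ and
\[
 \int_A\int_A\frac{\log^2|a-a'|}{|a|^2|a'|^2}\,dm(a)\,dm(a')\lesssim\ell^4.
\]
So \eqref{eq:cauchy} and the Cauchy--Schwarz inequality give $\|g\|^2\lesssim\int_{\Omega\cap D(0,s)}|f|^2dm$, which tends to $0$ with $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a). The capacity estimate}
From now on we write
\[
 b(z)=1+d_B(z_0,z).
\]
We first show that an annulus contained in $\Omega$ can be crossed at a small cost, whatever the rest of the domain looks like.

\begin{lemma}\label{lem:annulus}
Assume that $\{r<|z-a|<R\}\subset\Omega$, where $R\geq4r>0$. Then the set $\{2r\leq|z-a|\leq R/2\}$ has Bergman diameter $\lesssim\log\log(1/r)$.
\end{lemma}

\begin{proof}
Take $a=0$, so that $\Omega\subset\D$. Let $f=\sum_{n\in\Z}c_n(f)z^n$ be the Laurent expansion of $f\in A^2(\Omega)$ in the annulus. We regard the $c_n$ as vectors in the dual Hilbert space. Orthogonality on $\{R/2<|z|<R\}$ and on $\{r<|z|<2r\}$ gives
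\[
 \|c_n\|\leq\sqrt{n+1}\,R^{-n-1},\qquad\|c_{-n-1}\|\leq\sqrt{n+1}\,r^{n},\qquad n\geq0.
\]
We need to compare these norms with $\|c_0\|$ and $\|c_{-1}\|$.

Let $\|f\|=1$. Let $f_+$ and $f_-$ be the parts of the series with $n\geq0$ and $n<0$. They are holomorphic for $|z|<R$ and for $|z|>r$ respectively, and the identity $f_++f_-=f$ extends both of them to $\Omega$. Define
\[
 Sf=\frac{f_+-c_0(f)}z,\qquad Tf=zf_--c_{-1}(f).
\]
These functions are holomorphic in $\Omega$. The coefficient bounds give
\[
\begin{aligned}
 &|f_+|\lesssim1/R,&&|Sf|\lesssim1/R^2&&\text{for }|z|\leq R/2,\\
 &|f_-|\lesssim1/|z|,&&|Tf|\lesssim r/|z|&&\text{for }|z|\geq2r.
\end{aligned}
\]
In the remaining parts of $\Omega$ we use $f_++f_-=f$ and obtain
\[
 |Sf|\lesssim\frac{|f|}R+\frac1{R|z|}\quad\text{for }|z|\geq R/2,\qquad|Tf|\lesssim r|f|+1\quad\text{for }|z|\leq2r.
\]
Thus $S$ and $T$ are bounded operators on $A^2(\Omega)$, with $\|S\|\leq B/R$ and $\|T\|\leq Br$, where $B=C\sqrt{\log(1/r)}\geq1$. Since $c_n=c_0\circ S^n$ and $c_{-n-1}=c_{-1}\circ T^n$,
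\[
 \|c_n\|\leq(B/R)^n\|c_0\|,\qquad\|c_{-n-1}\|\leq(Br)^n\|c_{-1}\|,\qquad n\geq0.
\]

Suppose that $16Br\leq|w|\leq R/(16B)$, and set
\[
 x=\|c_0\|>0,\qquad y=\frac{\|c_{-1}\|}{|w|},\qquad\eta=B\Bigl(\frac{|w|}R+\frac r{|w|}\Bigr)\leq\frac18.
\]
From $e_w=\sum c_nw^n$ we get
\[
 \Bigl\|e_w-c_0-\frac{c_{-1}}w\Bigr\|\leq3\eta(x+y),\qquad\Bigl\|we_w'+\frac{c_{-1}}w\Bigr\|\leq3\eta(x+y).
\]
Choose a ray from the origin on which $\operatorname{Re}\langle c_0,c_{-1}/w\rangle\geq0$. On this ray $\|c_0+c_{-1}/w\|\geq(x+y)/\sqrt2$, and therefore $\|e_w\|\geq(x+y)/4$. By \eqref{eq:beta},
\[
 |w|\,\beta(w)\leq\frac{\min\bigl(\|we_w'\|,\|we_w'+e_w\|\bigr)}{\|e_w\|}\lesssim\frac{\min(x,y)}{x+y}+\eta .
\]
Both terms on the right have a bounded integral with respect to $d|w|/|w|$. So the part of the ray with $16Br\leq|w|\leq R/(16B)$, which may be empty, has Bergman length $\lesssim1$.

For $2r\leq|w|\leq R/2$, Lemma~\ref{lem:beta} gives $\beta(w)\leq6/|w|$. Hence the rest of the ray in this region has length $\lesssim1+\log B$, and each circle centered at $0$ in this region has length $\lesssim1$.
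\end{proof}

\begin{proposition}\label{prop:cap}
If $\Omega$ satisfies $(G_{1/2})$, then
\[
 \cC\bigl(w,2\delta(w)\bigr)\gtrsim\frac1{b(w)^2},\qquad w\in\Omega.
\]
\end{proposition}

\begin{proof}
The hypothesis means that
\begin{equation}\label{eq:hyp}
 \log\frac1{\delta(z)}\lesssim b(z)^2,\qquad z\in\Omega.
\end{equation}
As in Pommerenke's capacity estimate for uniformly perfect sets \cite{Po}, we build a Cantor set in $E$. Here its branching is controlled by the Bergman distance.

Write $\Delta(w)=\overline D(w,2\delta(w))$. We claim that every $w\in\Omega$ has two \textit{children} $w',w''\in\Omega$, with $\delta(w')=\delta(w'')=\rho\leq\delta(w)/40$, such that
\begin{itemize}
\item[(i)] $\Delta(w')$ and $\Delta(w'')$ are contained in $\Delta(w)$ and are at distance at least $\rho$ from each other;
\item[(ii)] $d_B(w,w')$ and $d_B(w,w'')$ are $\lesssim\log\log(1/\rho)$.
\end{itemize}

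Let $a\in E$ be a point nearest to $w$, so that $\delta(z)=|z-a|$ on the segment $[a,w]$. Let $R=\delta(w)/2$, and let $r$ be the largest value of $|a'-a|$ for $a'\in E\cap\overline D(a,R)$. If $r$ were $0$, Lemma~\ref{lem:annulus} would give $b(z)\lesssim\log\log(1/\delta(z))$ as $z\to a$, contrary to \eqref{eq:hyp}. So $r>0$. Put $\rho=r/20$.

Let $p$ and $w'$ be the points of $[a,w]$ at distances $r$ and $\rho$ from $a$. The circle $|z-a|=r$ passes through $p$, where $\delta=r$, and it meets $E$. Follow it from $p$ until $\delta$ first takes the value $\rho$, and call that point $w''$. Then $|w'-w''|\geq19\rho$, and both children are within distance $3\delta(w)/2$ of $w$. This gives (i).

By Lemma~\ref{lem:beta}, $d_B(p,w')$ and $d_B(p,w'')$ are $\lesssim1$. If $R<4r$, the same lemma gives $d_B(w,p)\lesssim1$. If $R\geq4r$, we use it on the two pieces of $[p,w]$ where $|z-a|\leq2r$ or $|z-a|\geq R/2$, and we join these pieces by Lemma~\ref{lem:annulus}. This proves (ii) and the claim.

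Now fix $w$ and iterate. Let $z$ be a descendant of $w$ of generation $n\geq1$. Since $\delta$ decreases from parent to child, (ii) and \eqref{eq:hyp} give
\[
 b(z)\leq b(w)+Cn\log\bigl(2b(z)\bigr)\leq b(w)+\tfrac12b(z)+C'n^2.
\]
Thus $b(z)\lesssim n^2b(w)$, and a second application of \eqref{eq:hyp} yields $\log(1/\delta(z))\lesssim n^4b(w)^2$.

The disks $\Delta(z)$ meet $E$ and their radii tend to $0$, so they define a Cantor set in $E\cap\Delta(w)$. Let $\mu$ be the probability measure on this set which gives mass $2^{-n}$ to each disk of generation $n$. The pairs of points which first lie in different disks at generation $n$ have $\mu\times\mu$ measure $2^{-n}$. By (i),
\[
 I(\mu)\lesssim\sum_{n\geq1}2^{-n}n^4\,b(w)^2\lesssim b(w)^2,
\]
and the proposition follows from (P1).
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a). Conclusion}
Assume $(G_{1/2})$. We shall prove that $\gamma(\zeta)=\infty$ for every $\zeta\in\partial\Omega$. This is enough. Indeed, by \eqref{eq:cont} it implies that $\gamma_s(w)\to\infty$ as $w\to\zeta$, for each $s$. Then $K(w)\to\infty$ by Lemma~\ref{lem:lower}, and \eqref{K} follows from Lemma~\ref{lem:chen}.

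Suppose on the contrary that $\gamma(\zeta)<\infty$, and take $\zeta=0$. By Lemma~\ref{lem:beta} and Proposition~\ref{prop:cap},
\begin{equation}\label{eq:h}
 \frac{\beta(w)}{b(w)}\lesssim h(w):=\frac{\cC(w,2\delta(w))^{1/2}}{\delta(w)},\qquad w\in\Omega.
\end{equation}
We look for a segment in $\Omega$ which ends at $0$ and on which $h$ is integrable.

For $j\geq5$ put
\[
 r_j=2^{-j},\qquad A_j=\{r_j/2\leq|w|\leq r_j\},\qquad E_j=E\cap\overline D(0,3r_j),\qquad\kappa_j=\cC(E_j).
\]
We have $\kappa_j>0$ by Proposition~\ref{prop:cap}, and $\kappa_j\lesssim r_j^2$ by \eqref{eq:dyadic}. Let $\nu_j=\kappa_j\mu_{E_j}$, and define the exceptional set
\[
 B_j=A_j\cap\bigl(E\cup\{U^{\nu_j}>1/4\}\bigr).
\]

\textit{The size of $h$ outside $B_j$.} Let $w\in A_j\setminus B_j$, $\delta=\delta(w)$ and $F=E\cap\overline D(w,2\delta)$. The set $F$ is not polar, and $F\subset E_j$ because $\delta\leq|w|$. The potential $U^{\mu_F}(a)$ is at most $1/\cC(F)$ everywhere. For $4\delta\leq|a-w|\leq1/2$ it is at most $\log(2/|a-w|)\leq2\log(1/|a-w|)$. By (P1),
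\[
 1=\int U^{\nu_j}d\mu_F=\int U^{\mu_F}d\nu_j\leq\frac{\nu_j(D(w,4\delta))}{\cC(F)}+2U^{\nu_j}(w).
\]
The last term is at most $1/2$, so $\cC(F)\leq2\nu_j(D(w,4\delta))$. In terms of the Hardy--Littlewood maximal function,
\begin{equation}\label{eq:max}
 h^2\lesssim\mathcal M\nu_j\qquad\text{on }A_j\setminus B_j.
\end{equation}
The weak type $(1,1)$ inequality gives $\int_{A_j}(\mathcal M\nu_j)^{1/2}dm\lesssim(m(A_j)\kappa_j)^{1/2}\lesssim r_j^2$. Therefore
\begin{equation}\label{eq:polar}
 \int_0^{2\pi}\sum_j\int_{r_j/2}^{r_j}(\mathcal M\nu_j)^{1/2}(te^{i\theta})\,dt\,d\theta\lesssim\sum_jr_j<\infty.
\end{equation}

\textit{Almost every ray avoids $B_j$ eventually.} If $G\subset A_j\cap\{U^{\nu_j}>1/4\}$ is compact and not polar, then
\[
 \frac14\leq\int U^{\nu_j}d\mu_G=\int U^{\mu_G}d\nu_j\leq\frac{\kappa_j}{\cC(G)}.
\]
By (P2), $B_j$ is thus an increasing union of compact sets of capacity at most $e^{-1/(5\kappa_j)}$. The map $w\mapsto w/|w|$ is $(2/r_j)$-Lipschitz on $A_j$. So, by (P3), the directions of the rays from $0$ which meet $B_j$ form a set of measure $\lesssim r_j^{-1}e^{-1/(5\kappa_j)}$. These bounds are summable, since $\kappa_j\lesssim r_j^2$. By the Borel--Cantelli lemma, almost every ray meets only finitely many $B_j$.

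Combining this with \eqref{eq:max} and \eqref{eq:polar}, we find $\theta$ and $t_0>0$ such that $te^{i\theta}\in\Omega$ for $0<t\leq t_0$ and $\int_0^{t_0}h(te^{i\theta})\,dt<\infty$. The function $t\mapsto\log b(te^{i\theta})$ is locally Lipschitz, and its derivative is at most $\beta/b$ in absolute value. By \eqref{eq:h} it stays bounded as $t\to0$. This contradicts \eqref{eq:hyp}, because $\delta(te^{i\theta})\leq t$. \qed

\subsection{Proof of Theorem~\ref{main}(b)}\label{subsec:example}
Both examples in this paper have the form
\begin{equation}\label{eq:perforated}
 \Omega=D(0,1/16)\setminus\Bigl(\{0\}\cup\bigcup_{a\in\Lambda}\overline D\bigl(a,e^{-L(a)}\bigr)\Bigr),
\end{equation}
where $\Lambda\subset\overline D(0,1/32)$, and the closed disks, which we call \textit{holes}, are pairwise disjoint and accumulate only at $0$. Such a set is a domain. Each boundary point $\zeta\neq0$ lies on a circle contained in $E$, so $\gamma(\zeta)=\infty$.

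Suppose that $|w|\leq1/32$ and that $|w-a|\geq2e^{-L(a)}$ for all $a\in\Lambda$. The hole centered at $a$ has $\cC=1/L(a)$, and it meets $\overline D(w,r)$ only if $r\geq|w-a|/2$. By (P2),
\begin{equation}\label{eq:sum}
 \gamma_s(w)\leq\sum_{a\in\Lambda,\ |w-a|\leq2s}\frac2{L(a)\,|w-a|^2},\qquad s\leq\frac1{64}.
\end{equation}

Following Zwonek's example \cite{Zw1}, we place the holes along concentric circles, so that $K$ oscillates on every curve tending to $0$. The parameters have to give both \eqref{eq:uniform} and nearly critical growth. For $k\geq1$ let
\[
 R_k=8^{-k},\qquad n_k=2^{k^2},\qquad N_k=4^kn_k,\qquad L_k=8^kn_k^2R_k^{-2}.
\]
For $k\geq2$ and $0\leq i<n_k$ consider the circles
\[
 P_{k,i}=\Bigl\{|z|=R_k\Bigl(1+\frac i{n_k}\Bigr)\Bigr\},\qquad
 \Gamma_{k,i}=\Bigl\{|z|=R_k\Bigl(1+\frac{i+1/2}{n_k}\Bigr)\Bigr\}.
\]
Let $\Lambda_k$ consist of $N_k$ equally spaced points on each $P_{k,i}$. Let $\Omega$ be the domain \eqref{eq:perforated} with $\Lambda=\bigcup_{k\geq2}\Lambda_k$ and $L(a)=L_k$ for $a\in\Lambda_k$. The holes are disjoint, since $e^{-L_k}<R_k/(4N_k)$. Take $z_0=3/64$, and let $\Gamma\subset\Omega$ be the union of all the circles $\Gamma_{k,i}$.

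\textit{The domain is not Skwarczy\'nski complete.} Let $w\in\Gamma$ and $k\geq2$. The distance $t_i$ from $w$ to $P_{k,i}$ is at least $R_k/(2n_k)\geq R_k/N_k$. If $w^*$ is the point of $P_{k,i}$ nearest to $w$, then $|w-a|\geq\max(t_i,|w^*-a|/2)$ for $a\in P_{k,i}$. Hence
\[
 \sum_{a\in\Lambda_k\cap P_{k,i}}\frac1{|w-a|^2}\lesssim\sum_{l\geq0}\frac1{(t_i+lR_k/N_k)^2}\lesssim\frac{N_k}{R_kt_i}.
\]
The radii of the circles $P_{k,i}$ are equally spaced, so $\sum_i1/t_i\lesssim n_k(\log n_k)/R_k$. It follows that
\[
 \sum_{a\in\Lambda_k}\frac1{L_k|w-a|^2}\lesssim\frac{N_kn_k\log n_k}{L_kR_k^2}\lesssim k^22^{-k}.
\]
Moreover, $\Lambda_k$ does not contribute to \eqref{eq:sum} when $s<R_k/(4n_k)$. Therefore
\[
 \lim_{s\to0}\ \sup_{w\in\Gamma}\gamma_s(w)=0.
\]
By Lemma~\ref{lem:upper}, $K$ is bounded on $\Gamma$, and every sequence in $\Gamma$ tending to $0$ is a $d_K$-Cauchy sequence. Such a sequence has no limit in $\Omega$.

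\textit{Growth of the Bergman distance.} Let $w\in\Omega\cap P_{k,i}$ and let $a\in\Lambda_k$ be a center with $|w-a|\leq2\pi R_k/N_k$. The function $1/(z-a)$ has squared norm at most $2\pi L_k$, so
\[
 K(w)\geq\frac1{2\pi L_k|w-a|^2}\gtrsim\frac{N_k^2}{L_kR_k^2}=2^k.
\]
Since $K$ is bounded on $\Gamma$, \eqref{eq:osc} shows that, for large $k$, every curve in $\Omega$ from $\Gamma_{k,i}$ to $P_{k,i}$ has Bergman length $\gtrsim1$. A curve from $z_0$ to a point of modulus at most $R_k$ contains $n_k$ disjoint arcs of this kind. As $b\geq1$, we get for all $k\geq1$
\begin{equation}\label{eq:blocks}
 b(z)\gtrsim n_k,\qquad z\in\Omega,\ |z|\leq R_k.
\end{equation}

Let $z\in\Omega$ and choose $k\geq1$ with $R_{k+1}<|z|\leq R_k$. We claim that
\begin{equation}\label{eq:logdelta}
 \log\frac1{\delta(z)}\lesssim L_{k+1}+b(z).
\end{equation}
This is clear if $\delta(z)\geq R_{k+2}$. Otherwise a boundary point nearest to $z$ has modulus greater than $2R_{k+2}$. It then lies either on the outer circle or on a hole $\overline D(a,\varepsilon)$ with $\varepsilon\geq e^{-L_{k+1}}$. Put $\varphi(\xi)=16\xi$ in the first case and $\varphi(\xi)=\varepsilon/(\xi-a)$ in the second. In both cases $\varphi$ maps $\Omega$ into $\D$, with $|\varphi(z_0)|\leq3/4$ and $1-|\varphi(z)|\leq e^{L_{k+1}}\delta(z)$. By Lemma~\ref{lem:beta},
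\[
 b(z)\geq\frac12\log\frac1{1-|\varphi(z)|}\geq\frac12\Bigl(\log\frac1{\delta(z)}-L_{k+1}\Bigr),
\]
which proves \eqref{eq:logdelta}.

Finally, $L_{k+1}=2^{13k+11}n_k^2$. For $\alpha<1/2$ this is at most $C_\alpha n_k^{1/\alpha}$. So \eqref{eq:blocks} and \eqref{eq:logdelta} give $\log(1/\delta)\leq C_\alpha'\,b^{1/\alpha}$ in $\Omega$, and \eqref{G} follows. \qed

\subsection{Proof of Corollary~\ref{cor:dim}}
For $n=1$ take the domain $\Omega$ just constructed. For $n\geq2$ the Bergman kernel of $\Omega\times\D^{n-1}$ is the product of the kernels of the factors. Hence its Bergman metric is a product of complete metrics, and its distance $d_K$ agrees on $\Omega\times\{0\}$ with that of $\Omega$. So $\Omega\times\D^{n-1}$ is Bergman complete and is not Skwarczy\'nski complete. Both properties pass to its biholomorphic image
\[
 G=\{z\in\C^n: z_1\in\Omega,\ |z_j|<|z_1|\ \text{ for }2\leq j\leq n\}.
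\]
The kernel of $G$ on the diagonal is
\[
 K_G(z)=|z_1|^{-2(n-1)}K_\Omega(z_1)\prod_{j=2}^nK_\D(z_j/z_1).
\]
Every factor is bounded below. By Lemma~\ref{lem:lower}, $K_\Omega$ tends to infinity at each boundary point other than $0$. Thus along any sequence tending to $\partial G$ the largest factor tends to infinity. \qed

\section{Cauchy sequences: proof of Theorem~\ref{thm:wiener} and Corollary~\ref{cor:strict}}\label{sec:wiener}

\subsection{Proof of Theorem~\ref{thm:wiener}}
Let $w_j\to\zeta\in\partial\Omega$. We have $\gamma=\gamma_s+\gamma^s$, where $\gamma^s(w_j)\to\gamma^s(\zeta)$ by \eqref{eq:cont}, and $\gamma^s(\zeta)$ increases to $\gamma(\zeta)$ as $s\to0$. Hence the condition $\gamma(w_j)\to\gamma(\zeta)<\infty$ is equivalent to \eqref{eq:uniform}. By Lemma~\ref{lem:upper} it implies that $(w_j)$ is a $d_K$-Cauchy sequence.

Conversely, let $(w_j)$ be a $d_K$-Cauchy sequence. Then $\{k_{w_j}\}$ is relatively compact in norm, so none of its subsequences tends weakly to $0$. By Lemma~\ref{lem:chen} the numbers $K(w_j)$ are bounded, and therefore $\{K_{w_j}\}$ is relatively compact as well.

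Suppose that \eqref{eq:uniform} fails. After passing to a subsequence, there are $\lambda\in(0,1]$ and $s_j\to0$ with $\gamma_{s_j}(w_j)\geq\lambda$. Lemma~\ref{lem:lower} provides functions $f_j$ which are bounded in $A^2(\Omega)$, tend to $0$ at each point of $\Omega$, and satisfy $\langle f_j,K_{w_j}\rangle\geq\lambda/4$. The first two properties say that $f_j\to0$ weakly. A weakly null sequence tends to $0$ uniformly on compact sets of vectors, so this contradicts the third.

This proves the first assertion. A $d_K$-Cauchy sequence without a limit in $\Omega$ has a subsequence converging to a point of $\partial\Omega$. The second assertion therefore follows from the first and from the lower semicontinuity of $\gamma$. \qed

\subsection{Proof of Corollary~\ref{cor:strict}}
We now spread the holes evenly, so that many scales contribute to $\gamma$ at each point although the total capacity is small. A similar mechanism appears in Fernstr\"om's example on bounded point evaluations \cite{Fe}. For $k\geq5$ let
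\[
 A_k=\{2^{-k-1}<|z|\leq2^{-k}\},\qquad s_k=2^{-k-k^2},\qquad\Lambda_k=A_k\cap s_k(\Z+i\Z),\qquad L_k=k^2s_k^{-2}.
\]
Let $\Omega$ be the domain \eqref{eq:perforated} with $\Lambda=\bigcup_k\Lambda_k$ and $L(a)=L_k$ for $a\in\Lambda_k$. The holes are disjoint, since $e^{-L_k}<s_{k+1}/4$.

Let $w\in A_k$ and $20s_k\leq r\leq2^{-k}$. The set $A_k\cap D(w,r/2)$ contains a disk of radius $r/5$. Hence $\overline D(w,r)$ contains $N\gtrsim(r/s_k)^2$ holes with centers in $\Lambda_k$. The normalized arc length measure on their boundaries has energy at most
\[
 \frac{L_k}N+\log\frac2{s_k}\lesssim\frac{k^2}{r^2}.
\]
Thus $\cC(w,r)\gtrsim r^2/k^2$, and
\[
 \gamma_{2^{-k}}(w)\gtrsim\frac1{k^2}\log\frac{2^{-k}}{20s_k}\gtrsim1,\qquad w\in A_k.
\]
So no sequence in $\Omega$ tending to $0$ satisfies \eqref{eq:uniform}. At all other boundary points $\gamma=\infty$. By Theorem~\ref{thm:wiener}, $\Omega$ satisfies \eqref{S}.

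On the other hand, let $w_k$ be the center of a square of the lattice $s_k(\Z+i\Z)$ with $0.7\leq2^k|w_k|\leq0.8$. Then $w_k\in\Omega$ and
\[
 \sum_{a\in\Lambda_k}\frac1{L_k|w_k-a|^2}\lesssim\frac1{L_ks_k^2}\log\frac{2^{-k}}{s_k}\lesssim1.
\]
For $l\neq k$, the set $\Lambda_l$ has $\lesssim(2^{-l}/s_l)^2$ points, all at distance $\gtrsim2^{-l}$ from $w_k$. Its contribution to \eqref{eq:sum} is therefore $\lesssim1/(L_ls_l^2)=l^{-2}$. Hence $\gamma_{1/64}(w_k)$ is bounded, and so is $K(w_k)$, by Lemma~\ref{lem:upper}. Since $w_k\to0\in\partial\Omega$, condition \eqref{K} fails for $f=1$. \qed

\end{document}
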